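\documentclass[11pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1.25in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{openproblem}[theorem]{Open Problem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\LP}{\mathcal{LP}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cP}{\mathcal{P}}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Classification of zero strip decreasing operators]{The classification of complex zero strip decreasing differential operators and the optimal strip}
\author{Claude}
\date{Autonomous unpublished manuscript}
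\keywords{zeros of entire functions, Laguerre-P\'olya class, complex zero strip decreasing operators, Laguerre inequality}
\subjclass[2020]{30C15, 30D15, 47B38}

\begin{abstract}
Let $\phi$ belong to the Laguerre-P\'olya class, and let $b$ be the infimum of $-(\phi'/\phi)'$ on the real line. Let $R_\phi(r)$ be the half-width of the smallest strip that contains the zeros of $\phi(D)f$ for all real entire $f$ of suitable growth with zeros in $|\im z|\le r$. We prove that
\[
\max\{r^2-b,0\}\le R_\phi(r)^2\le\max\{r^2-b/3,0\}.
\]
Thus $\phi(D)$ is a complex zero strip decreasing operator if and only if $b>0$. This solves Cardon's classification problem for these operators and proves his conjecture on two-sided bounds. We then show that $R_\phi(r)$ equals $\sqrt{r^2-b}$ whenever $r^2\ge Cb$, where $C$ is an absolute constant. Examples show that this formula does not hold for all $r$: the constant $C$ must be at least $2$, and $1/3$ cannot be replaced by any number larger than $1/2$.
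\end{abstract}

\maketitle

\section{Introduction}

A theorem of de Bruijn~\cite{deBruijn} says that if the zeros of a real polynomial $f$ lie in the strip $S(r)=\{z\in\C\colon|\im z|\le r\}$, and if $D$ denotes differentiation, then the zeros of $\cos(\lambda D)f$ lie in $S(\sqrt{\max\{r^2-\lambda^2,0\}})$. We determine which functions $\phi$ of the Laguerre-P\'olya class narrow every strip, as the cosine does, and by how much. The main results are Theorems~\ref{thm:1} and~\ref{thm:2}. We begin with the definitions, for which we follow Cardon~\cite{Cardon}.

\begin{definition}[$\LP$, $\LP(r)$ and $\LP^\gamma(r)$]
For $r\ge0$, the class $\LP(r)$ consists of $0$ and the real entire functions
\begin{equation}\label{eq:product}
cz^me^{\alpha z-\gamma z^2}\prod_k\Big(1-\frac z{a_k}\Big)e^{z/a_k}
\end{equation}
with $c,\alpha\in\R$, $\gamma\ge0$, $a_k\in S(r)\setminus\{0\}$ and $\sum|a_k|^{-2}<\infty$. We call $\gamma$ the \emph{Gaussian coefficient}. The \emph{Laguerre-P\'olya class} is $\LP=\LP(0)$. For $\gamma\ge 0$, the class $\LP^\gamma(r)$ consists of the members of $\LP(r)$ whose Gaussian coefficient $\gamma'$ satisfies $\gamma\gamma'<1/4$.
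\end{definition}

Throughout, $\phi$ is a nonzero function in $\LP$ and $\gamma$ is its Gaussian coefficient.

\begin{lemma}[{Levin~\cite[p.~360]{Levin}; see \cite[Lemma~1.3]{Cardon}}]\label{lem:levin}
If $f\in\LP^\gamma(r)$, then the series $\phi(D)f=\sum_k\phi^{(k)}(0)f^{(k)}/k!$ converges locally uniformly, and $\phi(D)f\in\LP(r)$.
\end{lemma}

\begin{definition}[$R_\phi(r)$, CZSDO and $b(\phi)$]
Let $R_\phi(r)$ be the least $R\ge0$ such that $\phi(D)$ maps $\LP^\gamma(r)$ into $\LP(R)$. The operator $\phi(D)$ is a \emph{complex zero strip decreasing operator}, or CZSDO, if $R_\phi(r)<r$ for every $r>0$. Put
\[
b(\phi)=\inf_t\frac{\phi'(t)^2-\phi(t)\phi''(t)}{\phi(t)^2}
=\inf_t\Big(2\gamma+\sum_{\phi(a)=0}\frac1{(t-a)^2}\Big),
\]
where $t$ runs over the real numbers with $\phi(t)\ne0$. Sums over zeros are always taken with multiplicity.
\end{definition}

The first theorem classifies the CZSDOs of the form $\phi(D)$. The second gives the optimal strip as soon as $r$ is large compared with $\sqrt{b(\phi)}$.

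\begin{theorem}\label{thm:1}
For every nonzero $\phi\in\LP$ and every $r>0$,
\[
\sqrt{\max\{r^2-b(\phi),0\}}\le R_\phi(r)\le\sqrt{\max\{r^2-\tfrac13b(\phi),0\}}.
\]
In particular, $\phi(D)$ is a CZSDO if and only if $b(\phi)>0$.
\end{theorem}

\begin{theorem}\label{thm:2}
There is an absolute constant $C$ such that, for every nonzero $\phi\in\LP$,
\[
R_\phi(r)=\sqrt{r^2-b(\phi)}\qquad\text{whenever } r^2\ge C\,b(\phi).
\]
\end{theorem}

One might hope that the lower bound in Theorem~\ref{thm:1} is an equality for all $r$. This is false. Example~\ref{ex:sharp} shows that Theorem~\ref{thm:2} fails for every $C<2$, and that Theorem~\ref{thm:1} fails if $1/3$ is replaced by a number larger than $1/2$. We do not determine the best values of these two constants. Our $C$ is effective, but we have not computed it.

Cardon~\cite[Theorems~1.5 and~1.6]{Cardon} proved that $R_\phi(r)^2\le\max\{r^2-2\gamma,0\}$, a bound that goes back to de Bruijn~\cite{deBruijn} for Fourier integrals and to Bleecker and Csordas~\cite{BleeckerCsordas} for polynomials. He also proved that $\phi(D)$ is not a CZSDO if $\phi$ has exponential type zero. Br\"and\'en and Chasse~\cite[Theorem~1.8]{BrandenChasse} extended de Bruijn's bound for $\cos(\lambda D)$ to the functions $\phi(z)=e^{i\lambda z}g(z)+e^{-i\lambda z}\overline{g(\bar z)}$, where $g$ is a limit of polynomials with zeros in the closed upper half-plane. Recently Cardon~\cite{CardonDefect} showed that such a representation with $\lambda>0$ exists if and only if the supremum $\Delta$ of the lengths of the zero-free real intervals of $\phi$ is finite, and that the largest $\lambda$ then lies between $\pi/(2\Delta)$ and $\pi/\Delta$.

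Thus a Gaussian factor and bounded gaps were each known to be sufficient. Example~\ref{ex:growth} gives a CZSDO with neither. Theorem~\ref{thm:1} solves Open Problem~6.1 of~\cite{Cardon}. It also proves Conjecture~5.7 there, which asks for bounds of the above shape for $\phi(aD)$, with $a^2$ times positive constants subtracted from $r^2$. Indeed, replacing $\phi(t)$ by $\phi(at)$ multiplies $b(\phi)$ by $a^2$, and our lower bound uses only functions $f$ with no Gaussian factor. That lower bound is the computation in the remark after Conjecture~5.4 of~\cite{Cardon}. What is new here is the upper bounds.

In Section~\ref{sec:heuristics} we describe the ideas of the proofs. Section~\ref{sec:reduction} reduces both theorems to statements about trigonometric polynomials. Theorems~\ref{thm:1} and~\ref{thm:2} are proved in Sections~\ref{sec:proof1} and~\ref{sec:proof2}. Section~\ref{sec:examples} contains examples and a conjecture, and Section~\ref{sec:questions} lists some questions.

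\section{Motivation and heuristics}\label{sec:heuristics}

No single linear factor of $\phi$ narrows a strip, so we factor $f$ instead. For a polynomial $f$,
\begin{equation}\label{eq:duality}
\phi(D)f(z)=\sum_k\frac{\phi^{(k)}(0)f^{(k)}(z)}{k!}=\big[f(z+D)\phi\big](0),
\end{equation}
where on the right $D$ acts on the variable $t$ of $\phi(t)$. A conjugate pair of zeros of $f$ becomes an operator $(D+z)^2+r^2$. We must show that products of such operators do not move zeros of $\phi$ into the upper half-plane.

The condition $b(\phi)\ge1$ says, in effect, that $((D+s)^2+1)\phi$ has only real zeros for all real $s$. Stated in this way it can be carried along by other differential operators, because they all commute. The same principle underlies a familiar proof of M.~Riesz's theorem that differentiation does not decrease the smallest gap between real zeros; see~\cite{BKS} for that theorem and its relatives. Here it leads to Theorem~\ref{thm:1}.

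For Theorem~\ref{thm:2} nothing may be lost, however many factors there are. We follow $\phi$ together with the functions $\phi(t)/(t-a)$ obtained by deleting one zero. The zeros of their images may enter the upper half-plane, but Leibniz's rule keeps them below a small height that does not depend on the number of factors. This approximate information, combined with the Schwarz--Pick lemma, gives the exact statement for $\phi$ with one more factor.

\section{Reduction to trigonometric polynomials}\label{sec:reduction}

Write $H_\eta=\{t\colon\im t>\eta\}$, $H=H_0$, and
\[
L_z=D+z,\qquad P_z=L_z^2+1.
\]
For an entire function $\psi$ put
\[
h_\psi=-\frac{\psi'}{\psi},\qquad Y_\psi=\im h_\psi,\qquad B_\psi(t)=\sum_{\psi(a)=0}\frac1{|t-a|^2}.
\]
We omit the subscript when $\psi$ is clear. Then $b(\phi)=\inf_\R h_\phi'$, and
\begin{equation}\label{eq:basic}
L_z\psi=(z-h)\psi,\qquad (L_z^2+r^2)\psi=\big((z-h)^2+r^2-h'\big)\psi.
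\end{equation}

Let $T>0$, and let $m$ be a positive integer such that $\Lambda=2\pi m/T>1$. Let $\cT$ be the set of real trigonometric polynomials of period $T$ and exact degree $m$ having only real zeros. These are the functions
\begin{equation}\label{eq:trig}
c\prod_{k=1}^{2m}\sin\frac{\pi(t-a_k)}T,\qquad c\in\R\setminus\{0\},\quad a_k\in[0,T].
\end{equation}
Let $\cT_\rho=\{\phi\in\cT\colon b(\phi)\ge\rho\}$.

Let $\cP_\eta$ be the set of entire functions $\psi(t)=O(e^{\Lambda|\im t|})$ that have no zeros in $H_\eta$ and satisfy $h_\psi(iv)\to i\Lambda$ and $h_\psi'(iv)\to0$ as $v\to+\infty$. Suppose that $\phi\in\cT$, that $\phi(a)=0$, and that $p$ is a polynomial with $p(-i\Lambda)\ne0$. Then $p(D)\phi$ and $p(D)[\phi(t)/(t-a)]$ satisfy the growth and limit conditions, because the term $e^{-i\Lambda t}$ dominates as $\im t\to+\infty$. So each of them belongs to $\cP_\eta$ as soon as it has no zeros in $H_\eta$. This applies when $p(D)$ is a product of operators $L_z$ with $\im z\le0$ and $L_z^2+r^2$ with $0\le r<\Lambda-\im z$.

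\begin{lemma}\label{lem:class}
Let $\psi\in\cP_\eta$, and write $u_a=1/(a-t)$ for each zero $a$ of $\psi$. Then $h'=\sum u_a^2$ and $h''=2\sum u_a^3$. In $H_\eta$ we have $Y>0$ and
\begin{equation}\label{eq:YB}
Y\ge\sum\im u_a\ge(\im t-\eta)B.
\end{equation}
Moreover, for real $x,v,v'$,
\begin{equation}\label{eq:monotone}
|\psi(x+iv)|\le|\psi(x+iv')|\qquad\text{if }|v-\eta|\le v'-\eta.
\end{equation}
\end{lemma}

\begin{proof}
The function $\psi(t+i\eta)$ has exponential type and no zeros in $H$. Its indicator in the direction $i$ is $\Lambda$, and in the direction $-i$ it is at most $\Lambda$. Such a function has a representation
\[
ct^ke^{(\alpha-id)t}\prod_j(1-t/t_j)e^{t\re(1/t_j)},\qquad \alpha\in\R,\quad d\ge0,\quad\im t_j\le0;
\]
see \cite[Ch.~VII, \S\S3--4]{Levin} or \cite[\S7.8]{Boas}. The assertions follow factor by factor. Finally, $Y$ is a nonnegative harmonic function with $Y(iv)\to\Lambda$, so it is positive.
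\end{proof}

Put $J(w)=(\im\sqrt w)^2=\frac12(|w|-\re w)$. This function is subadditive.

\begin{lemma}[Effect of one quadratic factor]\label{lem:criterion}
Let $\psi\in\cP_\eta$, $y\ge0$ and $0\le r<y+\Lambda$. The following are equivalent.
\begin{enumerate}
\item[(a)] $(L_z^2+r^2)\psi$ has no zeros in $H_\eta$ whenever $\im z=-y$.
\item[(b)] $(L_z^2+r^2)\psi$ has no zeros in $H_\eta$ whenever $\im z\le-y$.
\item[(c)] $J(h'-r^2)<(y+Y)^2$ in $H_\eta$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $t\in H_\eta$, the second expression in~\eqref{eq:basic} vanishes exactly when $z=h\pm\sqrt{h'-r^2}$. Both (b) and (c) say that these two roots always lie above the line $\im z=-y$, and (a) says that they never lie on it. The pair of roots varies continuously with $t$. As $t=iv\to i\infty$ it tends to the pair $i(\Lambda\pm r)$, which lies above the line. Hence (a) implies (b).
\end{proof}

The next lemma repeats finitely many zeros periodically, a device also used in~\cite{CardonDefect}.

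\begin{lemma}\label{lem:approx}
If $\phi\in\LP$ and $b(\phi)>1$, then $\phi$ is a locally uniform limit of functions $e^{\alpha t}\psi(t)$ with $\alpha\in\R$ and $\psi\in\cT_1$, where $T$ and $m$ are allowed to vary.
\end{lemma}

\begin{proof}
Let $a$ run over the zeros of $\phi$. Take a positive integer $A$ so large that $\sum_{|a|>2A}4/a^2<b(\phi)-1$, and an even integer $T>4A$. Put
\[
\psi_A(t)=\bigg[\cos^\nu\frac{\pi t}T\prod_{|a|\le2A}\frac T\pi\sin\frac{\pi(t-a)}T\bigg]\prod_{A\le j<T/2}\Big(1-\frac{\sin^2(\pi t/T)}{\sin^2(\pi j/T)}\Big).
\]
Here the integer $\nu\in(2\gamma T^2/\pi^2,\,2\gamma T^2/\pi^2+2]$ is chosen so that the number of zeros in a period is even, say $2m$. Then $\psi_A$ has the form~\eqref{eq:trig}, and $2m>T/2$ gives $\Lambda>1$. For real $t$ with $|t|\le A$,
\[
h_{\psi_A}'(t)\ge2\gamma+\sum_{|a|\le2A}(t-a)^{-2}\ge b(\phi)-\sum_{|a|>2A}4/a^2>1.
\]
If $A\le|t|\le T/2$, then $\psi_A$ has a zero within $1/2$ of $t$, so $h_{\psi_A}'(t)\ge4$. Thus $\psi_A\in\cT_1$.

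Choose $T=T(A)$ so large that the bracket, divided by $e^{-\gamma t^2}\prod_{|a|\le2A}(t-a)$, is within $1/A$ of $1$ on the disc $|t|\le A$. Since $\sin(\pi j/T)\ge2j/T$, the product over $j$ is $1+O(1/A)$ on each fixed compact set. By~\eqref{eq:product}, $c_Ae^{\alpha_At}\psi_A(t)\to\phi(t)$ for suitable real $c_A$ and $\alpha_A$.
\end{proof}

\begin{definition}
A pair $(y,r)$ with $0\le y\le r$ and $r^2-y^2\le1$ is \emph{admissible} if
\[
(L_{z_1}^2+r^2)\cdots(L_{z_n}^2+r^2)\phi
\]
has no zeros in $H$, for all $T,m$ as above, all $\phi\in\cT_1$, all $n$, and all $z_j$ with $\im z_j\le-y$.
\end{definition}

\begin{lemma}\label{lem:reduction}
If $(y_0,r_0)$ is admissible, then for every nonzero $\phi\in\LP$ and every $r>0$,
\[
R_\phi(r)^2\le\max\big\{y_0^2\,b(\phi),\ r^2-(r_0^2-y_0^2)\,b(\phi)\big\}.
\]
\end{lemma}

\begin{proof}
Define $y\ge0$ by $y^2=\max\{y_0^2,\,r^2-r_0^2+y_0^2\}$, so that $r\le y+1$. First let $\phi\in\cT_1$. Call $L_z^2+r_0^2$ with $\im z\le-y_0$ an old factor, and call $L_z^2+\varrho^2$ with $\im z\le-y$ and $0\le\varrho\le r$ a new factor. We claim that every product of old and new factors maps $\phi$ into $\cP_0$.

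We use induction on the number of new factors. If there are none, this is the hypothesis. Suppose the claim holds for $k$ new factors, and let $\psi$ be one of the resulting functions. Any further old factor maps $\psi$ into $\cP_0$. So Lemma~\ref{lem:criterion} gives
\[
J(h'-\varrho^2)\le J(h'-r_0^2)+J(r_0^2-\varrho^2)<(y_0+Y)^2+y^2-y_0^2\le(y+Y)^2
\]
in $H$. By the same lemma, any new factor maps $\psi$ into $\cP_0$. This proves the claim. Also $L_z$ maps $\cP_0$ into itself when $\im z\le0$, because $Y>0$.

Consequently, if $f\ne0$ is a real polynomial with zeros in $S(r)$, then $f(z+D)\phi(t)\ne0$ for $\im z\le-y$ and $t\in H$. Let $t\to0$. By~\eqref{eq:duality}, Hurwitz's theorem and symmetry in the real axis, $\phi(D)f\in\LP(y)$. The operator $e^{\alpha D}$ is a real translation, so Lemma~\ref{lem:approx} extends this conclusion to all $\phi\in\LP$ with $b(\phi)>1$. Considering $\phi(\lambda t)$ as $\lambda\downarrow1$ extends it to $b(\phi)=1$. Rescaling gives the asserted bound for polynomials $f$ whenever $b(\phi)>0$. If $b(\phi)=0$, the bound is contained in Lemma~\ref{lem:levin}.

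It remains to treat a general $f\in\LP^\gamma(r)$, with Gaussian coefficient $\gamma'$. Choose $\kappa>\gamma'$ with $\gamma\kappa<1/4$. If $g_N\to g$ locally uniformly and $g_N(z)=O(e^{\kappa|z|^2})$ uniformly in $N$, then $\phi(D)g_N\to\phi(D)g$ locally uniformly. Indeed, Cauchy's inequalities majorize the series for $\phi(D)g_N$ on a compact set by a convergent geometric series independent of $N$; see the estimates following \cite[Lemma~1.3]{Cardon}.

Since $|(1-w)e^w|\le e^{|w|^2/2}$, this applies to the partial products of~\eqref{eq:product} for $f$ in which conjugate zeros are taken together. Each has the form $e^{\alpha z-\gamma'z^2}p(z)$ with $p$ a polynomial. It is in turn the limit, with a bound of the same kind, of the real polynomials $(1+\alpha z/N)^N(1-\gamma'z^2/N)^Np(z)$. Two applications of Hurwitz's theorem, together with Lemma~\ref{lem:levin}, complete the proof.
\end{proof}

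\section{Proof of Theorem~\ref{thm:1}}\label{sec:proof1}

For the lower bound, let $t$ be real with $\phi(t)\ne0$. As in~\cite{Cardon},
\[
\phi(D)\big[e^{tz}(z^2+r^2)\big]=e^{tz}\phi(t)\big((z-h_\phi(t))^2+r^2-h_\phi'(t)\big).
\]
Hence $R_\phi(r)^2\ge r^2-h_\phi'(t)$, and we take the supremum over $t$. By Lemma~\ref{lem:reduction}, the upper bound will follow once we show that $(0,1/\sqrt3)$ is admissible.

\begin{lemma}\label{lem:fractions}
Let $0<\rho\le1$ and $\phi\in\cT$.
\begin{enumerate}
\item[(a)] Let $s\in\R$. Then $\omega=L_s\phi\in\cT$. If $\phi\in\cT_\rho$, then
\begin{equation}\label{eq:fractions}
U:=\frac{(L_s^2+\rho)\phi}{\omega}=c+\sum_{k=-\infty}^\infty\frac{\mu_k}{t-c_k},
\end{equation}
where $c\in\R$, $\mu_k>0$, the points $\dots<c_0<c_1<\cdots$ are zeros of $\omega$, and the series is summed symmetrically. In particular, $\im U<0$ in $H$.
\item[(b)] $\phi\in\cT_\rho$ if and only if $(L_s^2+\rho)\phi\in\cT$ for all $s\in\R$.
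\item[(c)] $L_s$ maps $\cT_\rho$ into itself for all $s\in\R$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Since $Y_\phi>0$ in $H$, the real function $\omega=(s-h_\phi)\phi$ belongs to $\cT$. We have
\[
U=s+\frac{\omega'}\omega+\frac\rho{s-h_\phi}.
\]
At a common zero of $\omega$ and $\phi$ the last term is regular, so $U$ has a simple pole with positive residue. Any other zero $x$ of $\omega$ is simple, and the residue of $U$ there is $1-\rho/h_\phi'(x)\ge0$. The function $U$ is real, periodic, and bounded as $\im t\to\pm\infty$. By Liouville's theorem it is a real constant plus a nonnegative combination of the functions $\cot(\pi(t-x)/T)$ with $\omega(x)=0$. Finally,
\begin{equation}\label{eq:infinity}
\im U(i\infty)=\im\Big(s-i\Lambda+\frac\rho{s-i\Lambda}\Big)<0,
\end{equation}
because $\Lambda>1$. So the combination is not zero, and expanding the cotangents gives~\eqref{eq:fractions}.

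(b) If $\phi\in\cT_\rho$, then $U\omega\in\cT$ by (a) and~\eqref{eq:infinity}. Conversely, Lemma~\ref{lem:criterion} gives $J(h'-\rho)<Y^2$ in $H$. At a real point with $\phi\ne0$ this gives $J(h'-\rho)=0$ in the limit, that is, $h'\ge\rho$.

(c) This follows from (a) and (b), since the operators commute.
\end{proof}

\begin{lemma}[Deleting one zero]\label{lem:delete}
If $\phi\in\cT_1$ and $\phi(a)=0$, then $h_\phi'(t)-(t-a)^{-2}\ge1/3$ for all real $t$ with $\phi(t)\neq0$.
\end{lemma}

\begin{proof}
By Lemmas~\ref{lem:fractions}(b) and~\ref{lem:criterion}, $J(h'-1)<Y^2$ in $H$. Clearing the modulus by squaring gives
\begin{equation}\label{eq:parabola}
(\im h')^2<4Y^2(\re h'-1+Y^2).
\end{equation}
Divide by $4(\im t)^2$ and let $\im t\to0$. On the real axis we obtain
\begin{equation}\label{eq:ode}
(h''/2)^2\le h'^3-h'^2.
\end{equation}
Put $u=1/(a-t)$ and $\beta=h'-u^2$, the sum over the remaining zeros. Suppose $\inf_\R\beta<1/3$. The function $\beta$ is positive, tends to $+\infty$ at its poles, and is at least $1-u^2$. So the infimum is attained at a point $t_*$ where $\beta'=0$.

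If $t_*\ne a$, then $h''=2u^3$ at $t_*$, and~\eqref{eq:ode} gives
\[
h'^2\le h'^3-(h'-\beta)^3\le3\beta h'^2.
\]
If $t_*=a$, then as $t\to a$ inequality~\eqref{eq:ode} reads $u^6\le u^6+(3\beta(a)-1)u^4+O(|u|^3)$. In both cases $\beta(t_*)\ge1/3$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:third}
For real $s$, the operator $P_s$ maps $\cT_1$ into $\cT_{1/3}$.
\end{lemma}

\begin{proof}
Let $\phi\in\cT_1$ and write $\chi=P_s\phi=U\omega$ as in Lemma~\ref{lem:fractions}. Then $\chi\in\cT$ and $\omega\in\cT_1$. By~\eqref{eq:fractions}, $U$ has one simple zero $d_k$ in each interval $(c_k,c_{k+1})$ and no other zeros. Hence
\[
h_\chi'(t)=h_\omega'(t)-\sum_k(t-c_k)^{-2}+\sum_k(t-d_k)^{-2}.
\]
Let $t$ be real with $\omega(t)\chi(t)\ne0$, and number the poles so that $c_0<t<c_1$. Match $d_k$ with $c_{k+1}$ for $k\ge1$ and with $c_k$ for $k\le-1$. Match $d_0$ with whichever of $c_0,c_1$ is farther from $t$. Each $d_k$ is at least as close to $t$ as its partner, and only one pole $a$ is unmatched. So $h_\chi'(t)\ge h_\omega'(t)-(t-a)^{-2}\ge1/3$ by Lemma~\ref{lem:delete}. By continuity, $b(\chi)\ge1/3$.
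\end{proof}

We can now finish the proof. Let $\phi\in\cT_1$ and $s\in\R$. By Lemma~\ref{lem:fractions}(b), $\psi=(L_s^2+\frac13)\phi$ belongs to $\cT$. For every real $s'$, Lemmas~\ref{lem:third} and~\ref{lem:fractions}(b) give
\[
P_{s'}\psi=(L_s^2+\tfrac13)P_{s'}\phi\in\cT.
\]
Hence $\psi\in\cT_1$. By iteration, $\prod_j(L_{z_j}^2+\frac13)\phi$ has no zeros in $H$ when all $z_j$ are real. The same follows for $\im z_j\le0$ from Lemma~\ref{lem:criterion}, by induction on the number of nonreal $z_j$. So $(0,1/\sqrt3)$ is admissible, and Theorem~\ref{thm:1} is proved.

\section{Proof of Theorem~\ref{thm:2}}\label{sec:proof2}

Let $y\ge50$ and $r^2=y^2+1$. We will show that $(y,r)$ is admissible when $y$ is a sufficiently large absolute constant. Lemma~\ref{lem:reduction} and the lower bound in Theorem~\ref{thm:1} then give Theorem~\ref{thm:2} with $C=y^2+1$.

Fix $T$ and $m$. For $\im s\le0$ put
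\[
Q_s=L_{s-iy}^2+r^2=P_s-2iyL_s.
\]
For $\phi\in\cT_1$, a zero $a$ of $\phi$, and $\im s_j\le0$, consider
\begin{equation}\label{eq:PhiX}
\Phi=Q_{s_1}\cdots Q_{s_k}\phi,\qquad X=Q_{s_1}\cdots Q_{s_k}\frac{\phi(t)}{t-a}.
\end{equation}
Leibniz's rule, in the form $p(D)[(t-a)\chi]=(t-a)p(D)\chi+p'(D)\chi$, gives
\begin{equation}\label{eq:leibniz}
\Phi=(t-a)X+\sum_{j=1}^k\frac{\partial X}{\partial s_j}.
\end{equation}
Let $\sigma_n$ be the supremum of the imaginary parts of the zeros of all the functions $\Phi$ with $0\le k\le n$. Let $\eta_n$ be the corresponding supremum for the functions $X$. Both sequences are nondecreasing, and $\sigma_0=\eta_0=0$. We will prove by induction that
\begin{equation}\label{eq:induction}
\sigma_n=0\qquad\text{and}\qquad\eta_n\le3/y.
\end{equation}
The first of these assertions, for all $n$, is admissibility. We need three preliminary lemmas.

\begin{lemma}\label{lem:local}
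Let $\psi\in\cP_\eta$, $t_0\in H_\eta$ and $s\in\R$. If $Q_s\psi(t_0)=0$, then at $t_0$
\[
Y_\psi\le\frac1{2y},\qquad B_\psi+yY_\psi\le1,\qquad|s-\re h_\psi|\le\frac{Y_\psi}y.
\]
\end{lemma}

\begin{proof}
Write $s-iy-h=\xi-iA$ with $\xi$ real and $A=y+Y$. Let $\mathbf p=(\re u_a)$ and $\mathbf q=(\im u_a)$, regarded as vectors with the Euclidean norm. Then $B=|\mathbf p|^2+|\mathbf q|^2$, and $|\mathbf q|\le Y$ by~\eqref{eq:YB}. By~\eqref{eq:basic}, $(\xi-iA)^2+r^2=\sum u_a^2$. The imaginary part of this equation gives $|\xi|\le|\mathbf p|Y/A$. The real part gives
\[
1=|\mathbf p|^2-\xi^2+2yY+Y^2-|\mathbf q|^2\ge|\mathbf p|^2(1-Y^2/A^2)+2yY.
\]
Hence $2yY\le1$, and so $Y^2/A^2\le Y^2\le yY/2$. It follows that $|\mathbf p|\le1$ and $|\xi|\le Y/y$. Finally, $B\le1-2yY+Y^2/A^2+Y^2\le1-yY$.
\end{proof}

If $F$ is one of the functions~\eqref{eq:PhiX}, let $\psi_j$ be the function obtained by omitting the factor $Q_{s_j}$, so that $F=Q_{s_j}\psi_j$. We write $h_j,Y_j,B_j$ for the quantities attached to $\psi_j$, and we put
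\[
\ell_j=s_j-iy-h_j,\qquad E_j=F/\psi_j=\ell_j^2+r^2-h_j'.
\]
Note that $\partial F/\partial s_j=2\ell_j\psi_j$.

\begin{lemma}[A highest zero]\label{lem:extremal}
Suppose that either
\begin{enumerate}
\item[(i)] $\sigma_n>\sigma_{n-1}$, or
\item[(ii)] $\sigma_n=0$ and $\eta_n>\eta_{n-1}$.
\end{enumerate}
Then the supremum $\sigma_n$ in case \textup{(i)}, or $\eta_n$ in case \textup{(ii)}, is attained at a zero $t_0$ of a function $F=\Phi$, respectively $F=X$, with $k=n$. All the $s_j$ are real, so Lemma~\ref{lem:local} applies to each $\psi_j$ at $t_0$. Moreover, at $t_0$,
\begin{equation}\label{eq:beta}
\beta_j:=-\frac{F'}{\partial F/\partial s_j}=-\frac{E_j'}{2\ell_j}=h_j'+\frac{h_j''}{2\ell_j}
\end{equation}
is real and satisfies $0<\beta_j\le(1+1/y)B_j$.
\end{lemma}

\begin{proof}
We may take $c=1$ in~\eqref{eq:trig} and, after translating by a multiple of $T$, take $a=a_1$. The condition $\phi'^2-\phi\phi''\ge\phi^2$ defining $\cT_1$ is closed. Divide $Q_s$ by the nonzero number $(s-iy-i\Lambda)^2+r^2$. The resulting operator fixes $e^{-i\Lambda t}$ and tends to the identity as $s\to\infty$. Allowing $s_j=\infty$, which amounts to omitting a factor, we obtain a compact set of parameters.

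On this set $|e^{i\Lambda t}\Phi(t)|\to4^{-m}$ uniformly as $\im t\to\infty$. By periodicity, $\sigma_n$ is finite and attained. If $\sigma_n=0$, then for each $v>0$ compactness gives a uniform positive lower bound for $|e^{i\Lambda t}\Phi(t)|$ in $H_v$. By Leibniz's rule, $e^{i\Lambda t}\big((t-a)X-\Phi\big)\to0$ uniformly as $t\to\infty$ in $H$. So the zeros in $H_v$ of all the functions $X$ lie in a bounded set, and $\eta_n$ is finite and attained. In both cases the assumed strict inequality shows that no factor is omitted and that $\psi_j\in\cP_\eta$ for some $\eta<\im t_0$.

In particular, $|\ell_j(t_0)|>y$ and $\partial F/\partial s_j\ne0$ at $t_0$. With the other parameters fixed, the equation $F=0$ therefore defines $s_j$ as an analytic function of $t$ near $t_0$, whose derivative at $t_0$ is $\beta_j$. By maximality, $\im s_j(t)>0$ whenever $\im t>\im t_0$. Since $\im s_j(t_0)\le0$, the number $s_j(t_0)$ is real. The first nonconstant term of the Taylor series of $s_j(t)$ must then be linear with a positive coefficient, so $\beta_j>0$. The upper bound follows from $|h_j'|\le B_j$, $|h_j''|\le2B_j^{3/2}$ and $B_j\le1$.
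\end{proof}

\begin{lemma}\label{lem:herglotz}
Suppose $\sigma_n=0$, and let $g$ be one of the functions $\Phi$ with $k\le n$. Then in $H_{\eta_n}$
\[
\im\frac{P_sg}{L_sg}<0\quad(s\in\R)\qquad\text{and}\qquad\re h_g'\ge1-Y_g^2.
\]
\end{lemma}

\begin{proof}
Fix $t\in H_{\eta_n}$, and consider any pair $\Phi,X$ in~\eqref{eq:PhiX} with $k\le n$. Replace every $s_j$ by $s_j+z$. Then $X(t)$ becomes a polynomial in $z$ with no zeros in $\im z\le0$. Its logarithmic derivative at $z=0$ therefore has nonnegative imaginary part. By~\eqref{eq:leibniz}, $\im(\Phi/X)>0$, and so $\im(X/\Phi)<0$.

Now let $g=Q_{s_1}\cdots Q_{s_k}\phi$ and $\omega=L_s\phi\in\cT_1$. By~\eqref{eq:fractions},
\[
P_s\phi=c\,\omega+\sum_l\mu_l\frac{\omega(t)}{t-c_l},
\]
with locally uniform convergence. Apply $Q_{s_1}\cdots Q_{s_k}$ term by term and divide by $L_sg$. The preceding paragraph, with $\omega$ in place of $\phi$, gives the first inequality. Since $P_sg/L_sg=s-h_g+(1-h_g')/(s-h_g)$, the choice $s=\re h_g(t)$ gives the second.
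\end{proof}

The next two lemmas are the two halves of the induction step.

\begin{lemma}\label{lem:eta}
If $\sigma_n=0$ and $\eta_{n-1}\le3/y$, then $\eta_n\le3/y$.
\end{lemma}

\begin{proof}
Suppose $\eta_n>3/y$. Take $X$ and $t_0$ from Lemma~\ref{lem:extremal}, and let $\Phi$ be the corresponding function in~\eqref{eq:PhiX}. Put $X_j=\partial X/\partial s_j=2\ell_j\psi_j$ and $N=\sum_j1/\beta_j$. All values below are taken at $t_0$.

Since $X=0$ and $X_j=-X'/\beta_j\ne0$, identity~\eqref{eq:leibniz} and its derivative give
\[
h_\Phi=\frac{t_0-a}N+\frac1N\sum_j\frac{h_{X_j}}{\beta_j}.
\]
Since $h_j'=\ell_j^2+r^2$, we have
\[
h_{X_j}=h_j+\frac{h_j'}{\ell_j}=s_j-iy+\frac{r^2}{\ell_j},\qquad\text{so}\qquad\im h_{X_j}\le-y+\frac{r^2}y=\frac1y.
\]
Therefore $Y_\Phi\le\eta_n/N+1/y$.

By~\eqref{eq:YB}, $\eta_nB_j\le\eta_{n-1}B_j+Y_j$. By Lemma~\ref{lem:local} the right side is at most $1/(2y)$ if $n=1$, and at most $3/y$ if $n\ge2$. In both cases
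\[
\frac{\eta_n}N\le\frac1n\max_j\eta_n\beta_j\le\Big(1+\frac1y\Big)\frac3{2y}<\frac{1.6}y.
\]
Thus $Y_\Phi<2.6/y$. On the other hand, $\Phi\in\cP_0$, and the second inequality of Lemma~\ref{lem:herglotz} holds at $t_0$ by continuity. So~\eqref{eq:YB} gives
\[
Y_\Phi\ge\eta_nB_\Phi\ge\eta_n\re h_\Phi'\ge\eta_n(1-Y_\Phi^2)>\frac{2.9}y.
\]
This is a contradiction.
\end{proof}

\begin{lemma}\label{lem:sigma}
Let $y$ be larger than a suitable absolute constant. If $\sigma_{n-1}=0$ and $\eta_{n-1}\le3/y$, then $\sigma_n=0$.
\end{lemma}

\begin{proof}
Suppose $\sigma_n>0$, and take $F=Q_{s_1}\cdots Q_{s_n}\phi$ and $t_0\in H$ from Lemma~\ref{lem:extremal}. If $n=1$, then $P_{s_1}\phi/L_{s_1}\phi=2iy$ at $t_0$, contrary to Lemma~\ref{lem:fractions}(a). So $n\ge2$. Order the factors so that
\[
\delta:=Y_1(t_0)\ge Y_2(t_0).
\]
Then $0<\delta\le1/(2y)$. Put $\eta=3/y<1/16$ and $g=Q_{s_3}\cdots Q_{s_n}\phi$. The functions $g$, $\psi_1=Q_{s_2}g$ and $\psi_2=Q_{s_1}g$ belong to $\cP_0$. All implied constants in this proof are absolute.

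\emph{Step 1: the functions $\psi_1$ and $\psi_2$ near $t_0$.}
Let $j\in\{1,2\}$ and put $w_j=s_j-h_j=\ell_j+iy$. By Lemma~\ref{lem:local},
\begin{equation}\label{eq:w0}
w_j(t_0)=-iY_j(t_0)\big(1+O(1/y)\big)=O(1/y),
\end{equation}
and $B_j(t_0)\le1$. So $\psi_j$ has no zeros in the disc $|t-t_0|<1$, and $|h_j'|\le4$ and $|h_j''|\le16$ for $|t-t_0|\le1/2$.

At $t_0+i\eta$ we have $Y_j=O(1/y)$. Lemma~\ref{lem:herglotz}, applied at that point, and the bound on $h_j''$ give $\re h_j'(t_0)\ge1-O(1/y)$. Also $|h_j'(t_0)|\le1$, and $\beta_j=h_j'(t_0)+O(1/y)$ is real. Hence both $\beta_j$ and $h_j'(t_0)$ equal $1+O(1/y)$. Using $E_j=w_j^2+1-h_j'-2iyw_j$ and~\eqref{eq:beta}, we obtain for $|t-t_0|\le1/2$
\begin{equation}\label{eq:wE}
\begin{gathered}
w_j(t)=-(t-t_0)+O(|t-t_0|^2+1/y),\qquad E_j(t)=-2iyw_j(t)+O(1),\\
E_j'(t_0)=2iy\big(1+O(1/y)\big).
\end{gathered}
\end{equation}

\emph{Step 2: a bounded analytic function.}
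Let $\omega=L_{s_1}g$, which has no zeros in $H$, and let $U=P_{s_1}g/\omega$. Since $\psi_2=(U-2iy)\omega$, the function
\begin{equation}\label{eq:Theta}
\Theta=\frac{2iy+U}{2iy-U}\qquad\text{satisfies}\qquad-4iy\,\omega=(1+\Theta)\psi_2.
\end{equation}
So $\Theta$ is analytic in $H$ and in the disc $|t-t_0|<1$. By Lemma~\ref{lem:herglotz}, $|\Theta|<1$ in $H_\eta$. Let $t_1=t_0+i/4$, and write $\Theta(t_1)=\lambda(1-M)$ with $|\lambda|=1$ and $0<M\le1$. The Schwarz--Pick lemma in the half-plane $\im(t-t_0)>\eta$ gives
\begin{equation}\label{eq:pick}
1-|\Theta(t_0+i\epsilon)|\ge\frac{\epsilon-\eta}{1/4-\eta}\cdot\frac{1-|\Theta(t_1)|}{1+|\Theta(t_1)|}\ge\epsilon M\qquad(2\eta\le\epsilon\le1/4).
\end{equation}

We claim also that
\begin{equation}\label{eq:variation}
\Theta-\lambda,\ \Theta',\ \Theta''=O(M)\qquad\text{for }|t-t_0|\le1/16.
\end{equation}
Put $K=1-\bar\lambda\Theta$. By~\eqref{eq:Theta}, $K\psi_2$ has the form $p(D)\phi$ with $p$ a polynomial, and it has no zeros in $H_\eta$. The limit $U(i\infty)$ is the same as in~\eqref{eq:infinity}, so $K(i\infty)\ne0$. Hence $K\psi_2\in\cP_\eta$.

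Let $|t-t_0|\le1/8$ and $t'=\re t+i\im t_1$. Since $\eta<1/16$, inequality~\eqref{eq:monotone} gives
\[
|K(t)|\le|K(t')|\,|\psi_2(t')/\psi_2(t)|.
\]
The logarithm of the last factor is the integral of $Y_2=-\im w_2$ along the segment from $t$ to $t'$, so it is $O(1)$. The function $K$ has positive real part in the disc of radius $3/16$ about $t_1$, and $K(t_1)=M$. Since $|t'-t_1|\le1/8$, Carath\'eodory's inequality gives $|K(t')|\le5M$. Thus $K=O(M)$ for $|t-t_0|\le1/8$, and Cauchy's inequalities give~\eqref{eq:variation}.

\emph{Step 3: the modulus of $\theta=\Theta(t_0)$.}
We have $U=s_1-h_\omega+1/(s_1-h_g)$, and the last term has positive imaginary part in $H$. With~\eqref{eq:Theta} this gives
\[
-\im U\le Y_\omega\le Y_2+\frac{|\Theta'|}{|1+\Theta|}
\]
in $H$. Consequently
\[
1-|\Theta|^2=-\frac{|1+\Theta|^2}{2y}\im U\le\frac{|1+\Theta|^2Y_2+|1+\Theta||\Theta'|}{2y}.
\]
Since $Y_2(t_0)\le\delta$, it follows from~\eqref{eq:variation} that
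\begin{equation}\label{eq:modulus}
|\theta|\ge1-O\big((\delta+M)/y\big).
\end{equation}

\emph{Step 4: the derivative of $\Theta$ at $t_0$.}
Apply $Q_{s_2}$ to the second equation in~\eqref{eq:Theta}. Since $Q_{s_2}\omega=L_{s_1}\psi_1=w_1\psi_1$, division by $F$ gives the identity
\begin{equation}\label{eq:key}
\frac{-4iy\,w_1}{E_1}=1+\Theta+\frac{2\ell_2\Theta'+\Theta''}{E_2}.
\end{equation}
We compare residues at $t_0$, using~\eqref{eq:w0}, \eqref{eq:wE} and~\eqref{eq:variation}. The residue on the left is $2i\delta(1+O(1/y))$. The residue on the right is $-\Theta'(t_0)+O(M/y)$. Hence
\begin{equation}\label{eq:derivative}
i\Theta'(t_0)=2\delta+O\big((\delta+M)/y\big).
\end{equation}

\emph{Step 5: conclusion.}
Let $2\eta\le\epsilon\le1/16$. Expand $\Theta(t_0+i\epsilon)$ by Taylor's formula, using~\eqref{eq:variation} and~\eqref{eq:derivative}. Then~\eqref{eq:pick} and~\eqref{eq:modulus} give
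\[
|\theta+2\epsilon\delta|-|\theta|\le-\epsilon M+O(\epsilon^2M)+O\big((\delta+M)/y\big).
\]
Fix $\epsilon$ to be a sufficiently small absolute constant, and then take $y$ sufficiently large. We obtain
\begin{equation}\label{eq:final}
|\theta+2\epsilon\delta|-|\theta|\le\tfrac12\epsilon(\delta-M).
\end{equation}
By~\eqref{eq:wE} we may also assume that $|E_j(t_0+i\epsilon)|\ge\epsilon y$ for $j=1,2$.

The left side of~\eqref{eq:final} is at least $-2\epsilon\delta$, so $M\le5\delta=O(1/y)$. Now evaluate~\eqref{eq:key} at $t_0+i\epsilon$. Its left side is $2+O(1/(\epsilon y))$ by~\eqref{eq:wE}. Its right side is $1+\theta+O(M/\epsilon)$ by~\eqref{eq:variation}. Hence $\theta=1+O(1/(\epsilon y))$. For large $y$ it follows that
\[
|\theta+2\epsilon\delta|-|\theta|\ge2\epsilon\delta\,\frac{\re\theta}{|\theta|}\ge\epsilon\delta.
\]
Since $\delta>0$, this contradicts~\eqref{eq:final}.
\end{proof}

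Lemmas~\ref{lem:sigma} and~\ref{lem:eta}, applied alternately, prove~\eqref{eq:induction} for all $n$. The required size of $y$ does not depend on $n$, $T$ or $m$. So $(y,\sqrt{y^2+1})$ is admissible, and Theorem~\ref{thm:2} is proved.

\section{Examples and a conjecture}\label{sec:examples}

\begin{example}[Limits on the constants]\label{ex:sharp}
Let $1/2<r^2<2$, $0<k<\sqrt2\,r-1$ and $0<\epsilon<1$. Then $k<1$. Put
\[
\phi(t)=\cos t+\epsilon\cos kt.
\]
On the lines $\re t\in\pi\mathbb Z$, and also when $|\im t|$ is large, $|\cos t|>\epsilon|\cos kt|$. By Rouch\'e's theorem $\phi$ has exactly one zero between consecutive lines, and by symmetry this zero is real. So $\phi\in\LP$. On $\R$ we have $\phi'^2-\phi\phi''=1+O(\epsilon)$ and $\max\phi^2=(1+\epsilon)^2$. Hence $b(\phi)\to1$ as $\epsilon\to0$.

Let $f(z)=(z^2+r^2)^n$ with $n$ odd, and put $G(x)=r^2-x^2$. Then
\[
2\phi(D)f(iv)=G(v+1)^n+G(v-1)^n+\epsilon G(v+k)^n+\epsilon G(v-k)^n.
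\]
This tends to $-\infty$ as $v\to\infty$. At $v=k$ the last term is $\epsilon r^{2n}$. It dominates the others for large $n$, because $|G(x)|<r^2$ for $0<|x|<\sqrt2\,r$. So $\phi(D)f$ has a zero $iv$ with $v>k$, and
\[
R_\phi(r)>k\qquad\text{for every }\epsilon\in(0,1).
\]

If $1<r^2<2$, we may choose $k>\sqrt{r^2-1}$, since $(\sqrt2\,r-1)^2-(r^2-1)=(r-\sqrt2)^2$. For small $\epsilon$ we then have $R_\phi(r)>\sqrt{r^2-b(\phi)}$. Taking $r^2$ close to $2$ shows that Theorem~\ref{thm:2} fails for every $C<2$. Taking $r^2$ close to $1/2$ shows that $1/3$ cannot be replaced in Theorem~\ref{thm:1} by a number larger than $1/2$.
\end{example}

\begin{example}[Bounded gaps]
Suppose that every zero-free real interval of $\phi$ has length at most $\Delta$. If $x$ is the distance from $t$ to the nearest zero on its left, then
\[
h_\phi'(t)\ge2\gamma+\sum_{j\in\mathbb Z}(x+j\Delta)^{-2}\ge2\gamma+\pi^2/\Delta^2.
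\]
So $R_\phi(r)^2\le\max\{r^2-\pi^2/(3\Delta^2),0\}$ for all $r$, and $R_\phi(r)^2\le r^2-\pi^2/\Delta^2$ for large $r$. The second bound is attained by $\cos(\pi t/\Delta)$. In terms of $\Delta$ alone, the bound of~\cite{CardonDefect} subtracts $\pi^2/(4\Delta^2)$. For particular $\phi$ and small $r$, such as the cosine, the bounds of~\cite{BrandenChasse,CardonDefect} can be better than that of Theorem~\ref{thm:1}.
\end{example}

\begin{example}[Unbounded gaps]\label{ex:growth}
For $p=1,2$ let
\[
\phi_p(t)=\prod_{n=1}^\infty\Big(1-\frac{t^2}{n^4}\Big)^{n^p}.
\]
Both functions belong to $\LP$, have no Gaussian factor, and vanish exactly at the points $\pm n^2$. For $n^2<|t|<(n+1)^2$ we have $h_{\phi_2}'(t)\ge n^2/(2n+1)^2\ge1/9$, and for $|t|<1$ we have $h_{\phi_2}'(t)\ge1$. So $\phi_2(D)$ is a CZSDO.

At $t=N^2+N$ we have $|t-n^2|\ge N(N-n+1)$ for $n\le N$, and $|t-n^2|\ge n(n-N)$ for $n>N$. Hence $h_{\phi_1}'(t)=O(1/N)$, and $\phi_1(D)$ is not a CZSDO. Yet $\phi_1$ is even and has asymptotically as many zeros in $(-t,t)$ as $\cos(\pi t/2)$.
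\end{example}

\begin{example}[A Bessel function]
For $\phi=J_0$, Bessel's equation gives $h'=1+h^2-h/t\ge1-1/(4t^2)$. On $[-1,1]$ the function $h'$ is even and convex, and $h'(0)=1/2$. So $b(J_0)=1/2$, and $R_{J_0}(r)=\sqrt{r^2-1/2}$ for all large $r$. The upper bound given by \cite[Theorem~1.11]{BrandenChasse} is $\sqrt{\max\{r^2-1/4,0\}}$.
\end{example}

We expect that Example~\ref{ex:sharp} is the worst case, so that the best constants are $1/2$ and $2$. We have not proved this.

\begin{conjecture}\label{conj}
Let $b=b(\phi)$. If $r^2\ge2b$, then $R_\phi(r)=\sqrt{r^2-b}$. If $r^2\le2b$, then $R_\phi(r)\le\max\{\sqrt2\,r-\sqrt b,0\}$.
\end{conjecture}

\section{Questions for further study}\label{sec:questions}

Besides Conjecture~\ref{conj}, two questions seem natural.

\begin{openproblem}
For a given $\phi$, find the largest $r$ with $R_\phi(r)=0$. By Theorem~\ref{thm:1} its square lies between $b(\phi)/3$ and $b(\phi)$. The cosine and Example~\ref{ex:sharp} show that it is not determined by $b(\phi)$.
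\end{openproblem}

\begin{openproblem}
De Bruijn's strong universal factors~\cite{deBruijn,BrandenChasse} narrow every strip and have a second property: if $f$ has only finitely many zeros outside each strip $S(\epsilon)$, then its image has only finitely many nonreal zeros. Does $b(\phi)>0$ imply this property for $\phi(D)$?
\end{openproblem}

\end{document}
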